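\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Real}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{openproblem}[subsection]{Open Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Riesz transform and interpolation]{Riesz transform and interpolation for manifolds with Euclidean ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Riemannian manifold of dimension $n\ge3$ which, outside a compact set, consists of finitely many Euclidean ends. Carron, Coulhon and Hassell showed that the Riesz transform on $M$ is bounded on $L^p$ for $1<p<n$, and for no other $p$ when there are at least two ends. We give a short proof of this theorem. Boundedness follows by interpolating the imaginary powers of the Laplacian with an elementary second order estimate in $L^q$, $q<n/2$. Unboundedness follows from a logarithmic cutoff. We construct no parametrix and estimate no kernel on $M$.
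\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected complete Riemannian manifold of infinite volume, with nonnegative Laplacian $\Delta$. Since $\|du\|_2=\|\Delta^{1/2}u\|_2$, the Riesz transform
\[
T=d\Delta^{-1/2}
\]
is an isometry from $L^2(M)$ into the square integrable $1$-forms. We say that $T$ is bounded on $L^p$ if $\|Tf\|_p\le C\|f\|_p$ for all $f\in L^2\cap L^p$. For $1<p<2$ this was proved by Coulhon and Duong \cite{CD} under volume doubling and a heat kernel upper bound, and recently by Chen, Jiang, Li and Li \cite{CJLL} with no such hypothesis. For $p>2$ the answer depends on the geometry. The basic example is that of a manifold with Euclidean ends, meaning that the complement of a compact set is a disjoint union $E_1\cup\dots\cup E_m$, with each $E_i$ isometric to the exterior of a ball in $\RR^n$. Our aim is a short proof of the following theorem of Carron, Coulhon and Hassell \cite[Theorem 1.1]{CCH}.

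\begin{theorem}\label{main}
Let $M$ be a smooth connected complete Riemannian manifold of dimension $n\ge3$ with $m\ge1$ Euclidean ends. Then $T$ is bounded on $L^p$ for $1<p<n$. If $m\ge2$, then $T$ is unbounded on $L^p$ for $p=1$ and for $n\le p\le\infty$.
\end{theorem}

The proof in \cite{CCH} builds the low energy resolvent on a blown-up space, using the scattering calculus. Several other proofs of boundedness are now known. Hassell and Sikora \cite{HS} use a more direct resolvent parametrix. Carron \cite{C1} uses a parametrix for the Poisson semigroup and Gaussian heat kernel bounds; this short argument needs $n>3$, and relies on \cite{CD} for small $p$ (see also Devyver \cite{D}). The range $1<p<n$ also follows from general theorems of Carron \cite{C2} and Jiang \cite{J}, based on heat kernel and harmonic function estimates. Most recently, He \cite{He} has obtained it from a local singular integral theorem, a reverse Riesz inequality and an estimate for the Hodge projector.

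Our method is to compare $\Delta$ with the Euclidean Laplacian $\Delta_0$ before taking square roots, while both are still local operators. Let $J$ be the map which cuts a function on $M$ into finitely many pieces and transplants them to $\RR^n$, and consider the family
\begin{equation}\label{family}
\Delta_0^{z}\,J\,\Delta^{-z},\qquad 0\le\Real z\le1 .
\end{equation}
On the line $\Real z=0$ it is bounded on $L^s$ for $1<s<\infty$, because imaginary powers are. On the line $\Real z=1$ it is bounded on $L^q$ for $1<q<n/2$, by elliptic regularity and the maximum principle. So at $z=1/2$ it is bounded on $L^p$ whenever $2/p=1/s+1/q$, and these $p$ fill out exactly the interval $(1,n)$. The Euclidean Riesz transform then finishes the proof. All $n\ge3$ and all $p\in(1,n)$ are handled at once, there is no splitting into low and high energies, and none of the results quoted so far is used.

The idea of interpolating a second order estimate with imaginary powers is not new. The closest precedent we know is the work of Giga and Sohr \cite{GS} and of Borchers and Miyakawa \cite{BM} on the Stokes operator in exterior domains, where the same thresholds $n/2$ and $n$ occur. It was used for Schr\"odinger operators by Auscher and Ben Ali \cite{AB} and by Badr and Ben Ali \cite{BB}. Coulhon and Sikora \cite[Theorem 5.1]{CS} also pass from second order bounds to first order bounds in a larger range of exponents. The compactness argument in our Lemma~\ref{second} is standard on asymptotically flat manifolds (see for instance \cite{Ba}), and our treatment of $p\ge n$ is a shortened form of the cohomological argument in \cite[Section 7]{CCH}. What we add is the observation that, applied to \eqref{family}, these ideas prove the whole theorem.

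Section~\ref{prelim} defines $J$ and lists the classical facts we use. We prove the second order estimate in section~\ref{sec:second}, boundedness in section~\ref{RT} and unboundedness in section~\ref{unb}. The last section contains some remarks on gluing and an open problem.

\section{Preliminaries}\label{prelim}

By completeness, the domain of $\Delta^{1/2}$ is $H^1=\{u\in L^2: du\in L^2\}$. Since $M$ is connected and has infinite volume, $\Delta^{1/2}$ is injective, so its range is dense. The isometry $T$ is defined by the first of the following identities, and the other two follow from $T^*T=\Id$:
\begin{equation}\label{T}
T\Delta^{1/2}u=du,\qquad T^*du=\Delta^{1/2}u,\qquad TT^*du=du\qquad(u\in H^1).
\end{equation}

Fix a smooth partition of unity $1=\chi_1+\dots+\chi_N$ as follows. For $i\le m$, the function $\chi_i$ is supported in $E_i$ and equals $1$ far out in $E_i$. For $i>m$, it has compact support in a coordinate chart. Let $J_iu$ be $\chi_iu$, written in the Euclidean coordinates of $E_i$ or in the chart, and extended by zero to $\RR^n$. Put $Ju=(J_1u,\dots,J_Nu)$. Then $J$ maps $H^1$ into $H^1(\RR^n)^N$, and for every $p\ge1$
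\begin{equation}\label{J}
C^{-1}\|u\|_p\le\|Ju\|_p\le C\|u\|_p,\qquad \|du\|_p\le C\|\nabla Ju\|_p .
\end{equation}

We shall use four classical facts.

\smallskip
(A) \emph{Euclidean inequalities} \cite[Chapters II and V]{S2}. For $w\in H^1(\RR^n)$,
\[
\|\nabla w\|_p\le C\|\Delta_0^{1/2}w\|_p\quad(1<p<\infty),\qquad
\|w\|_{np/(n-p)}\le C\|\nabla w\|_p\quad(p=1,2).
\]
If $1<q<n/2$ and $w,\Delta_0w\in L^q(\RR^n)$, then $\|w\|_r\le C\|\Delta_0w\|_q$, where $1/r=1/q-2/n$.

\smallskip
(B) \emph{Interior regularity} (see \cite[Chapter 9]{GT}). If $U\Subset V\Subset M$ are open, $1<q<\infty$ and $u,\Delta u\in L^q(V)$, then
\[
\|u\|_{W^{2,q}(U)}\le C\big(\|\Delta u\|_{L^q(V)}+\|u\|_{L^q(V)}\big).
\]

\smallskip
(C) \emph{Imaginary powers} (Stein \cite{S3}, Cowling \cite{Co}). Let $A$ be an injective nonnegative self-adjoint operator on the $L^2$ space of a $\sigma$-finite measure, whose semigroup is contractive on $L^1$ and $L^\infty$. Then
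\[
\|A^{it}\|_{p\to p}\le C_p\,e^{\pi|t|}\qquad(t\in\RR,\ 1<p<\infty),
\]
with $C_p$ depending only on $p$. This applies to $\Delta_0$, and to $\Delta+\eps$ on any complete manifold.

\smallskip
(D) \emph{Analytic interpolation} (Stein \cite{S1}). Let $S_z$, $0\le\Real z\le1$, be a uniformly bounded family of operators between two $L^2$ spaces, weakly continuous on the strip and holomorphic inside it. If $\|S_{it}\|_{s\to s}\le B$ and $\|S_{1+it}\|_{q\to q}\le B$ for all real $t$, then $\|S_{1/2}\|_{p\to p}\le B$, where $2/p=1/s+1/q$.

\smallskip
\emph{Notation.} We write $x$ for the Euclidean variable on an end, $n'=n/(n-1)$ and $2^*=2n/(n-2)$. Operator norms in $L^p$ are taken on $L^2\cap L^p$. Constants $C$ may depend on $M$ and on the exponents, but not on the parameters $\eps,\delta,t,j$ below.

\section{Second order estimate}\label{sec:second}

\begin{lemma}\label{second}
Let $1<q<n/2$. If $u,\Delta u\in L^q(M)$, then $\|\Delta_0Ju\|_q\le C\|\Delta u\|_q$.
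\end{lemma}

\begin{proof}
Since the ends are Euclidean, $\Delta_0J_i-J_i\Delta$ is a differential operator of order at most two with smooth compactly supported coefficients. By (B), there is therefore an open set $\Omega\Subset M$ such that
\begin{equation}\label{local}
\|\Delta_0Ju\|_q\le C\big(\|\Delta u\|_q+\|u\|_{L^q(\Omega)}\big).
\end{equation}
(This step is valid for every $1<q<\infty$.) With $1/r=1/q-2/n$, it follows from \eqref{J} and (A) that
\begin{equation}\label{Lr}
\|u\|_r\le C\big(\|\Delta u\|_q+\|u\|_{L^q(\Omega)}\big).
\end{equation}

It remains to show that $\|u\|_{L^q(\Omega)}\le C\|\Delta u\|_q$. If this fails, there are $u_j\in L^q(M)$ with $\|u_j\|_{L^q(\Omega)}=1$ and $\|\Delta u_j\|_q\to0$. They are bounded in $L^r(M)$ by \eqref{Lr}, hence in $W^{2,q}_{\rm loc}$ by (B). By Rellich's theorem, a subsequence converges weakly in $L^r(M)$ and strongly in $L^q(\Omega)$ to a nonzero harmonic function $h\in L^r(M)$. Far out in each end, the mean value property gives $|h(x)|\le C\|h\|_{L^r(B(x,1))}$, so $h$ tends to zero at infinity. The maximum principle now gives $h=0$, a contradiction.
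\end{proof}

\section{Riesz transform}\label{RT}

\begin{proposition}\label{interp}
Let $1<p<n$ and $\eps>0$, and put $L=\Delta+\eps$. Then
\begin{equation}\label{key}
\|\nabla JL^{-1/2}f\|_p\le C\|f\|_p\qquad(f\in L^2\cap L^p).
\end{equation}
\end{proposition}

\begin{proof}
Since $2/n<2/p<2$, we can choose $1<q<n/2$ and $1<s<\infty$ with $2/p=1/s+1/q$. For $\delta>0$, consider the following regularized form of \eqref{family}:
\[
S_z=e^{z^2}\,e^{-\delta\Delta_0}\Delta_0^{z}\,J\,L^{-z},\qquad0\le\Real z\le1 .
\]
The functions $e^{-\delta\lambda}\lambda^z$ and $(\lambda+\eps)^{-z}$ are bounded for $\lambda>0$ and $z$ in the strip. So, by the spectral theorem, $S_z$ is uniformly bounded on $L^2$, strongly continuous on the strip and holomorphic inside it.

The heat semigroups are contractive on every Lebesgue space. Hence (C) and \eqref{J} give
\[
\|S_{it}\|_{s\to s}\le Ce^{-t^2+2\pi|t|}\le C .
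\]
Next let $g\in L^2\cap L^q$ and $u=L^{-1}g$. Contractivity gives $\|\eps u\|_q\le\|g\|_q$, so $\|\Delta u\|_q\le2\|g\|_q$. By Lemma~\ref{second}, the operator $\Delta_0JL^{-1}$ is thus bounded on $L^q$, uniformly in $\eps$. It also maps $L^2$ to $L^2$, by \eqref{local} with exponent $2$. Writing
\[
S_{1+it}=e^{(1+it)^2}\,e^{-\delta\Delta_0}\Delta_0^{it}\,\big(\Delta_0JL^{-1}\big)\,L^{-it}
\]
and using (C) again, we obtain $\|S_{1+it}\|_{q\to q}\le C$.

Now (D) yields $\|e^{-\delta\Delta_0}\Delta_0^{1/2}JL^{-1/2}f\|_p\le C\|f\|_p$. Since $JL^{-1/2}f\in H^1(\RR^n)^N$, the function on the left converges in $L^2$ as $\delta\to0$, and Fatou's lemma gives $\|\Delta_0^{1/2}JL^{-1/2}f\|_p\le C\|f\|_p$. The first inequality in (A) turns this into \eqref{key}.
\end{proof}

By \eqref{J} and \eqref{key}, we have $\|dL^{-1/2}f\|_p\le C\|f\|_p$. As $\eps\to0$,
\[
dL^{-1/2}f=T\Delta^{1/2}(\Delta+\eps)^{-1/2}f\longrightarrow Tf\quad\text{in }L^2,
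\]
because $\Delta$ is injective. By Fatou's lemma, $T$ is bounded on $L^p$ for $1<p<n$. This proves the first assertion of Theorem~\ref{main}.

The same estimate gives the Sobolev inequality on $M$, which we need below.

\begin{corollary}\label{sob}
For $u\in H^1$ we have $\|u\|_{2^*}\le C\|du\|_2=C\|\Delta^{1/2}u\|_2$.
\end{corollary}

\begin{proof}
By \eqref{J}, (A), and \eqref{key} with $p=2$ and $f=L^{1/2}u$, we have $\|u\|_{2^*}\le C\|\nabla Ju\|_2\le C\|L^{1/2}u\|_2$. Let $\eps\to0$.
\end{proof}

\section{Unboundedness}\label{unb}

Since $1<n'<n$, we know that $T$ is bounded on $L^{n'}$, and so
\begin{equation}\label{adj}
T^*\text{ is bounded on }L^n .
\end{equation}
Choose a smooth function $\theta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $j$, define $\eta_j\in C_c^\infty(M)$ to be $\theta(j^{-1}\log|x|)$ on each end and $1$ elsewhere. Any given compact set lies in $\{\eta_j=1\}$ for large $j$, and
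\begin{equation}\label{cutoff}
\|d\eta_j\|_n^n\le Cj^{-n}\int_{e^j}^{e^{2j}}\frac{d\rho}{\rho}=Cj^{1-n}\longrightarrow0 .
\end{equation}

\begin{proposition}
If $m\ge2$ and $n\le p\le\infty$, then $T$ is unbounded on $L^p$.
\end{proposition}

\begin{proof}
Suppose that $T$ is bounded on $L^p$. By interpolation with $L^2$ it is bounded on $L^n$, and by \eqref{adj} so is the Hodge projector $P=TT^*$. The form $d\chi_1$ has compact support, so $d(\eta_j\chi_1)=d\chi_1+\chi_1d\eta_j$ for large $j$. This form is fixed by $P$, by \eqref{T}. Hence
\[
\|(\Id-P)d\chi_1\|_n=\|(\Id-P)(\chi_1d\eta_j)\|_n\le C\|d\eta_j\|_n\longrightarrow0 .
\]
Thus $d\chi_1$ lies in the range of $T$, so it is the $L^2$ limit of forms $du_k$ with $u_k\in H^1$. By Corollary~\ref{sob}, the $u_k$ converge in $L^{2^*}$ to a function $u$ with $du=d\chi_1$. As $M$ is connected, $u=\chi_1-c$ for a constant $c$. But then $u=1-c$ far out in $E_1$ and $u=-c$ far out in $E_2$, which is impossible for a function in $L^{2^*}$.
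\end{proof}

\begin{proposition}
If $f\in C_c^\infty(M)$ and $\int_Mf=1$, then $Tf\notin L^1$.
\end{proposition}

\begin{proof}
By Corollary~\ref{sob}, $|\langle u,f\rangle|\le C\|\Delta^{1/2}u\|_2$ for $u\in H^1$. So there is $v\in L^2$ such that $\langle u,f\rangle=\langle\Delta^{1/2}u,v\rangle$ for all $u\in H^1$. By self-adjointness, $v\in H^1$ and $\Delta^{1/2}v=f$, whence $dv=Tf$.

Suppose that $dv\in L^1$. Since each $d\chi_i$ has compact support, $\nabla Jv\in L^1$, and so $v\in L^{n'}$ by (A) and \eqref{J}. For large $j$, \eqref{T} and \eqref{adj} now give
\[
1=\langle\eta_j,f\rangle=\langle T^*d\eta_j,v\rangle\le C\|d\eta_j\|_n\|v\|_{n'},
\]
which contradicts \eqref{cutoff}.
\end{proof}

These two propositions complete the proof of Theorem~\ref{main}.

\section{Concluding remarks and open problems}

The proof of boundedness uses very little about the ends, and it also applies to gluing. The following statement is the main theorem of \cite{C1}, without its assumptions on curvature and injectivity radius and without the restrictions $\nu>3$ and $p>\nu/(\nu-1)$.

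\begin{proposition}
Let $M_0$ be a finite disjoint union of complete manifolds of dimension $n\ge3$ such that, for some $\nu>2$,
\[
\|w\|_{2\nu/(\nu-2)}\le C\|dw\|_2\qquad(w\in C_c^\infty(M_0)).
\]
Let $M$ be connected, complete, and isometric to $M_0$ outside compact sets. If $1<p<\nu$ and the Riesz transform of $M_0$ is bounded on $L^p$, then so is that of $M$.
\end{proposition}

\begin{proof}
The Sobolev inequality forces $\nu\ge n$, and it forces every component of $M_0$ to have infinite volume. Take $\chi_1$ equal to $1$ outside a compact set and supported in the part of $M$ identified with $M_0$, and let the other $\chi_i$ be supported in charts as before. Regard $J_1u=\chi_1u$ as a function on $M_0$, on which $\Delta_0$ acts as the Laplacian of $M_0$. The arguments of sections~\ref{sec:second} and~\ref{RT} then apply with $1<q<\nu/2$ and $1/r=1/q-2/\nu$, after three substitutions.

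First, \eqref{Lr} follows for the compactly supported pieces from the local embedding $W^{2,q}\subset L^r$, and for $J_1u$ from Varopoulos's inequality $\|w\|_r\le C\|\Delta_0w\|_q$ \cite{V}. That inequality holds whenever $w,\Delta_0w\in L^q$, since $C_c^\infty(M_0)$ is dense among such functions in the graph norm \cite{Str}. Second, $h=0$ by Yau's theorem that a harmonic function in $L^r$, $1<r<\infty$, on a complete manifold is constant \cite{Y}. Third, for the component $J_1u$, the hypothesis on $M_0$ replaces the first inequality in (A).
\end{proof}

When $M$ has a single Euclidean end, $T$ is in fact bounded for all $1<p<\infty$ \cite[Section 5]{CCH}. This is not part of Theorem~\ref{main}, and our argument does not give it. Indeed Lemma~\ref{second} fails for $q\ge n/2$ whatever the number of ends, since then $\|\Delta\eta_j\|_q\to0$ while $\eta_j\to1$ locally.

\begin{openproblem}
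For a manifold with one Euclidean end, can $J$ be modified so that an equally short interpolation argument gives the range $1<p<\infty$?
\end{openproblem}

\end{document}
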